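\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\hdone}{\mathcal{H}^1}
\newcommand{\flux}{\mathcal{F}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Interior regularity of optimal transportation networks\\ for general concave costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In branched transport a pipe carrying the mass $w$ costs $\tau(w)$ per unit length.
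For $\tau(w)=w^\alpha$, Xia proved that optimal networks are locally finite graphs away from source and sink.
Brancolini and Wirth extended the model to general costs, for which the regularity of minimizers remained open.

We determine the concave costs for which interior regularity holds: they are exactly those with $\tau'(0)=\infty$.
No growth condition, scaling property or strict concavity is needed, and dimension and marginals are arbitrary.
The regularity theorem also holds in anisotropic and merely measurable media.
Concavity cannot be weakened to subadditivity, even for costs comparable to a power.

The proof uses neither a monotonicity formula nor blow-ups.
It plays the exponential branching of an irregular network against polynomial packing bounds that are uniform in the cost.

\bigskip\noindent\textbf{Keywords:} branched transport, optimal networks, interior regularity, concave costs, currents

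\bigskip\noindent\emph{2020 MSC:} 49Q20, 49Q22, 49N60, 90B10
\end{abstract}

\section{Introduction}
Optimal transport in the sense of Monge and Kantorovich charges every particle separately for its journey.
In the branched transport models of Xia \cite{Xia03} and of Maddalena, Morel, and Solimini \cite{MSM03}, a pipe carrying the mass $w$ instead costs $w^\alpha$ per unit length, with $\alpha\in(0,1)$.
Sharing pipes then pays off, and optimal transport schemes ramify.
A priori such a scheme lives on a countably rectifiable set, which might be dense.
The basic regularity theorem of the subject, due to Xia \cite{Xia04}, says that away from source and sink it is locally a finite union of segments.

Brancolini and Wirth \cite{BW18} replaced the power by a general subadditive cost.
They proved the existence of minimizers, an integral formula for the cost, and the equivalence of the Eulerian and the Lagrangian description, and they closed by pointing to the regularity of minimizers as a goal for further work.
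Among their costs the concave ones play a distinguished role, since they correspond to the generalized urban planning problems \cite{LSW22}.
In this article we decide for every concave cost whether Xia's theorem holds.

\subsection{Costs and local minimizers}
As in \cite{BW18}, a \emph{transportation cost} is a non-decreasing, subadditive, lower semi-continuous function $\tau:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$.
We write $\tau'(0)=\lim_{w\searrow0}\tau(w)/w$.

A flux is a finite $\R^n$-valued measure $\flux$ whose divergence is a finite measure.
It splits as $\flux=\theta\xi\hdone\restr S+\flux^\perp$, where $S$ is countably $1$-rectifiable with unit tangent $\xi$, the multiplicity $\theta$ is positive on $S$, and $\flux^\perp$ charges no countably $1$-rectifiable set.
By \cite[Prop.\,2.32]{BW18} and \cite{MW19}, the transport problem for compactly supported marginals $\mu_+,\mu_-$ consists in minimizing
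\begin{equation}\label{eq:gilbert}
\int_S\tau(\theta)\,\de\hdone+\tau'(0)|\flux^\perp|(\R^n)
\qquad\text{subject to}\qquad\dv\flux=\mu_+-\mu_-\,.
\end{equation}
If $\tau'(0)=\infty$, a flux of finite cost is therefore \emph{rectifiable}, that is, $\flux^\perp=0$.
In that case we allow in addition that the price of a pipe depends on its position and direction.

\begin{definition}[Local minimizer]
Let $U\subset\R^n$ be open and let $\varphi:U\times\mathbb S^{n-1}\to[1,\Gamma]$ be Borel with $\varphi(x,\xi)=\varphi(x,-\xi)$.
The cost of a rectifiable flux in $U$ is
\[
M(\theta\xi\hdone\restr S)=\int_S\tau(\theta(x))\,\varphi(x,\xi(x))\,\de\hdone(x)\,.
\]
A rectifiable flux $\flux$ is a \emph{local minimizer} if $M(\flux)<\infty$ and $M(\flux)\leq M(\flux+X)$ for every divergence-free rectifiable flux $X$ with compact support in $U$.
\end{definition}

For $\tau'(0)=\infty$, every finite cost minimizer of \eqref{eq:gilbert} is a local minimizer with $\varphi\equiv1$.
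Weights depending only on $\xi$ give the anisotropic model of Bellettini and Marchese \cite{BM26}.

\subsection{Main results, earlier work, and techniques}
We write $[\sigma]$ for the flux of a unit mass travelling along the curve $\sigma$.

\begin{theorem}[Interior regularity]\label{thm:main}
Let $\tau$ be a concave transportation cost with $\tau'(0)=\infty$, and let $\flux$ be a local minimizer in $U$.
If $x_0\in U$ is not an accumulation point of $\spt\dv\flux$, then in a neighbourhood of $x_0$
\[
\flux=w_1[\sigma_1]+\ldots+w_k[\sigma_k]
\]
for some $k\geq0$, real numbers $w_i$, and bi-Lipschitz arcs $\sigma_i$ that start in $x_0$ and are otherwise disjoint.
If $\varphi\equiv1$, the arcs are segments.
\end{theorem}

Thus the network is a locally finite graph off the marginals and also near their isolated atoms.
The theorem applies for instance to all powers, to fixed charge costs $a+bw$ with $a>0$, and to concave costs that behave near $0$ like $w\log\frac1w$, like $w\log\log\frac1w$, or like $1/\log\frac1w$.
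Neither assumption on $\tau$ can be dropped.

\begin{theorem}[Necessity of the assumptions]\label{thm:sharp}
Let $n\geq2$.
\begin{enumerate}
\item For every concave transportation cost with $\tau'(0)<\infty$ there is a minimizer of \eqref{eq:gilbert} consisting of infinitely many disjoint segments which accumulate at a point outside $\spt\mu_+\cup\spt\mu_-$.
\item For every $\alpha\in(0,1)$ there are a continuous transportation cost with $w^\alpha\leq\tau(w)\leq C_\alpha w^\alpha$ on $[0,1]$ and a minimizer of \eqref{eq:gilbert} whose support contains a ball disjoint from $\spt\mu_+\cup\spt\mu_-$.
\end{enumerate}
\end{theorem}

In particular, \emph{for a concave cost, all optimal networks are locally finite away from the marginals if and only if $\tau'(0)=\infty$.}

\paragraph{Earlier work.}
For $\tau(w)=w^\alpha$ and $\varphi\equiv1$, interior regularity is the theorem of \cite{Xia04}, whose proof rests on a monotonicity formula and tangent cones.
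A Lagrangian counterpart is due to Bernot, Caselles, and Morel \cite{BCM08,BCM09}.
For the Steiner problem, which corresponds to a constant cost, local finiteness was proved by Paolini and Stepanov \cite{PS13}, and quantitative bounds by Cherkashin, Prozorov, and Teplitskaya \cite{CPT26}.
We know of no interior regularity theorem for general concave costs or for measurable weights.

\paragraph{The difficulty.}
For a power, merging two pipes of equal mass saves a fixed fraction of their cost, and branching angles are bounded below.
Both properties fail in general.
For $\tau(w)=w\log\frac1w$ we have $\tau(sw)/\tau(s)\to w$ as $s\to0$.
Light branches thus see an almost linear cost, and for the linear cost optimal fluxes may be diffuse.
A general concave cost can moreover alternate between almost linear, power-like and almost constant behaviour on infinitely many mass scales.
Comparison with a power does not suffice either, as the second part of Theorem~\ref{thm:sharp} shows.

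\paragraph{The strategy.}
An irregular minimizer has infinitely many disjoint branches of vanishing mass.
We show that each contains one of two configurations, a \emph{trap} or a \emph{highway}, of a size independent of the branch and of $\tau$.
Infinitely many such configurations can be rerouted at a profit.
The main point is to exclude the alternative that every piece of a branch leads after a very short distance, in both directions, to a piece with much lower cost per unit mass.
Such a network would branch exponentially.
Since traps obey a polynomial packing bound, and since highways separate their descendants in space, the same alternative must then recur on a smaller scale and with a lower cost per unit mass.
This cannot go on forever.

Several ingredients are classical.
Removing loops by concavity and rerouting light flows through heavy pipes are standard in the power case \cite{Xia03,BCM09}.
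Lemma~\ref{lem:paths} is the acyclicity of extremal transport plans, and Lemma~\ref{lem:walk} is a truncated form of the estimate behind Santambrogio's landscape function \cite{San07}.
The new parts are the cutting lemma and, above all, Propositions~\ref{prop:traps} and~\ref{prop:descent}.

\subsection{Notation}
\begin{itemize}
\item $B_r$ is the open Euclidean ball of radius $r$ about the origin.
\item On a rectifiable set with tangent $\xi$ we put $\ell=\varphi(\cdot,\xi)\hdone$, and \emph{length} always means $\ell$-measure.
A curve from $p$ to $q$ has length at least $|p-q|$, and the segment has length at most $\Gamma|p-q|$.
\item For concave $\tau$ and $w>0$, $\tau'(w)$ is the right derivative and $L(w)=\tau(w)/w$ the cost per unit mass.
Both are non-increasing, and $L$ is continuous.
\item $C$ denotes constants that depend only on $n$ and $\Gamma$.
\end{itemize}

Section~\ref{sec:forest} replaces the minimizer by an increasing union of finite forests, and Section~\ref{sec:reroute} collects the comparison arguments.
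Theorem~\ref{thm:main} is proved in Section~\ref{sec:regularity}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

\section{Reduction to a forest}\label{sec:forest}
In Sections~\ref{sec:forest} to~\ref{sec:regularity} we work under the assumptions of Theorem~\ref{thm:main}, with $x_0=0$.
Then $L(0+)=\infty$, so $\tau$ is not linear on any interval $[0,b]$, and
\begin{equation}\label{eq:tangent}
\tau(w+s)\leq\tau(w)+\tau'(w)s\quad(w>0,\ s\geq-w)\,,\qquad0\leq\tau'(w)<L(w)\,.
\end{equation}
The cost $M$ is subadditive, and it is additive for fluxes carried by disjoint sets.
We use the following known result.

\begin{theorem}[Decomposition into arcs {\cite[Thm.\,C]{Smi93}, \cite{PS12}}]\label{thm:smirnov}
For every compactly supported flux $T^0$ there are a flux $Q$ and a finite measure $\eta$ on simple Lipschitz curves such that
\[
\dv Q=\dv T^0\,,\quad|T^0|=|Q|+|T^0-Q|\,,\quad Q=\int[\gamma]\,\de\eta(\gamma)\,,\quad|Q|=\int\hdone\restr\gamma\,\de\eta(\gamma)\,.
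\]
Under $\eta$ the initial and the final points are distributed as the positive and the negative part of $\dv T^0$.
\end{theorem}

\begin{proposition}[Forest structure]\label{prop:forest}
After a dilation, the closure of $B=B_4$ lies in $U$ and meets $\spt\dv\flux$ at most in $0$, and there are at most countably many simple Lipschitz arcs $\gamma_k\subset\overline B$ with end points in $\partial B\cup\{0\}$ and summable masses $a_k>0$ with the following properties. Put
\[
T=\sum_ka_k[\gamma_k]\,,\quad\theta=\sum_ka_k\mathbf 1_{\gamma_k}\,,\quad G=\bigcup_k\gamma_k\,,
\]
and define $T_N,\theta_N,G_N$ in the same way using only $k\leq N$.
\begin{enumerate}
\item Overlapping arcs have the same orientation, and $\flux\restr B$ is concentrated on $G$.
\item $M(T)<\infty$, and $M(T)\leq M(T+X)$ for all divergence-free rectifiable $X$ supported in $\overline B$.
\item Every $G_N$ is a finite forest.
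\item $e_N:=M(T-T_N)\to0$ as $N\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\flux=\theta_0\xi\hdone\restr S$.
By slicing and the coarea formula \cite[4.3.8, 3.2.22]{Fed69}, for almost every small ball $B$ about $0$ the divergence of $T^0=\flux\restr B$ is a finite measure $\sum_im_i\delta_{z_i}$ with $z_i\in\partial B\cup\{0\}$ and $\sum_i\tau(|m_i|)<\infty$.
Fix such a ball and dilate it to $B_4$.
By additivity and subadditivity of $M$, the flux $T^0$ has least cost among all rectifiable fluxes in $\overline B$ with the same divergence.

Apply Theorem~\ref{thm:smirnov} and sort the curves according to their pair of end points.
Let $a_k$ be the measures of the classes that are not $\eta$-negligible.
Draw $\gamma_k$ from the $k$th class according to the normalized restriction of $\eta$, independently for all $k$.
Almost surely $\sum_ka_k\hdone(\gamma_k)<\infty$, each $\gamma_k$ lies in $\overline B$, and up to a null set it lies in $S$ and has tangent $\xi$.
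Hence the random flux $T$ equals $\theta\xi\hdone\restr S$ and satisfies $\dv T=\dv T^0$, so $M(T)\geq M(T^0)$.
Moreover $\mathbb E\,\theta\leq\theta_0$ almost everywhere on $S\cap B$, and $\theta=0$ almost everywhere else.
By \eqref{eq:tangent},
\[
\mathbb E\,\tau(\theta)\leq\tau(\theta_0)-\big(\tau(\theta_0)-\theta_0\tau'(\theta_0)\big)\,\mathbb P(\theta=0)\qquad\text{a.e.\ on }S\cap B\,,
\]
and the bracket is positive.
Integration shows that almost surely $M(T)=M(T^0)$ and $\theta>0$ almost everywhere on $S\cap B$.
Fixing such a realization gives (1) and (2).

If $\tau(0+)>0$, there are only finitely many $z_i$ and hence finitely many arcs, so (4) is trivial.
Otherwise (4) follows by dominated convergence.

Suppose that $G_N$ contains a simple closed curve $\omega$.
On it we have $\theta\geq c:=\min_{k\leq N}a_k$.
Orient $\omega$ so that the part $\omega^-$ on which it runs against the flow has positive length, and let $s_0\geq c$ be the essential infimum of $\theta$ on $\omega^-$.
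The function $s\mapsto M(T+s[\omega])$ is concave on $[-c,s_0]$ and minimal at $0$, hence constant.
As it is an integral of concave functions, $\tau$ is affine on $[\theta(x)-s_0,\theta(x)]$ for almost every $x\in\omega^-$.
If $\tau(0+)=0$, we let $\theta(x)$ tend to $s_0$.
If $\tau(0+)>0$, then $\theta$ takes finitely many values, so $\theta=s_0$ on a part of $\omega^-$ of positive length.
In both cases $\tau$ is linear on $[0,s_0]$, which is false.
So there is no simple closed curve in any $G_N$.
Consequently $\gamma_{N+1}$ meets every component of $G_N$ in a connected set, and (3) follows by induction.
\end{proof}

From now on we work with $T$.
The end points of the $\gamma_k$ are called \emph{terminals}.
The vertices of $G_N$ are its branch points and the end points of $\gamma_1,\ldots,\gamma_N$.
On each of its edges, $\theta_N$ is constant and the flow has a fixed direction.

A \emph{path} is a simple arc contained in some $G_N$.
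Two points $x,y\in G$ are joined by at most one path $[x,y]$.
We denote its length by $d(x,y)$, with $d(x,y)=\infty$ if there is no path.
A point is \emph{$r$-interior} if its $d$-distance to every terminal exceeds $r$.
It is \emph{ordinary} if it is not a vertex of any $G_N$, which excludes only countably many points.
A path leaves an ordinary point either with the flow or against it, so such a point has a \emph{forward side} and a \emph{backward side}.

\section{Rerouting estimates}\label{sec:reroute}

\subsection{Pieces of the finite forests}
Fix $N$.
For every admissible $X$ in Proposition~\ref{prop:forest}(2) we have
\begin{equation}\label{eq:almost}
M(T_N)\leq M(T)\leq M(T+X)\leq M(T_N+X)+e_N\,.
\end{equation}
A \emph{piece} is a finite union $F$ of subarcs of $G_N$, up to finitely many points.
Its cost and its \emph{boundary cost} are
\[
M(F)=\int_F\tau(\theta_N)\,\de\ell\,,\qquad P(F)=\sum_i\tau(|m_i|)\,,\quad\text{where }\dv(T_N\restr F)=\sum_im_i\delta_{z_i}
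\]
with distinct points $z_i$.
If $F,F'$ are disjoint, then $P(F\cup F')\leq P(F)+P(F')$.
If $F'\subset F$, then $P(F\setminus F')\leq P(F)+P(F')$.

\begin{lemma}[Path decomposition]\label{lem:paths}
For every piece $F$ we have $T_N\restr F=\sum_ib_i[\sigma_i]$ with finitely many $b_i>0$ and paths $\sigma_i\subset F$ that follow the flow, where $\sum_i\tau(b_i)\leq P(F)$.
\end{lemma}
\begin{proof}
A flow on a finite forest is a positive combination of paths that follow it from a positive to a negative atom of its divergence.
Take such a combination with the fewest paths, and view the paths as the edges of a bipartite graph on the atoms.
If this graph had a cycle, we could alternately increase and decrease the masses along it until one of them vanishes.
This would preserve the divergence and hence, on a forest, the flux.
So the bipartite graph is a forest.
Root its components and assign to each $\sigma_i$ its end point farther from the root.
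This assignment is injective, and $b_i$ is at most the mass of the assigned atom.
\end{proof}

The next lemma separates the expensive edges of a piece from the cheap ones without creating much boundary.

\begin{lemma}[Cutting]\label{lem:cut}
For every piece $D$ and every $\lambda>0$ there is $\lambda'\in[\frac12\lambda,\frac34\lambda]$ such that
\[
D(\lambda):=D\cap\{L(\theta_N)>\lambda'\}\qquad\text{satisfies}\qquad P(D(\lambda))\leq4P(D)\,.
\]
\end{lemma}
\begin{proof}
Attach to each atom of $\dv(T_N\restr D)$ an edge of length zero that carries this atom.
Split all vertices of degree above three by inserting further edges of length zero, and delete edges without flux.
In the resulting abstract forest, flux is conserved except at the leaves, and the sum of $\tau$ over the leaves is $P(D)$.

At a vertex $v$ of degree three the multiplicities are $a\leq b<c=a+b$.
Put $s_v=\tau(a)+\tau(b)-\tau(c)$.
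Root every component at a leaf.
At $v$, the sum of $\tau$ over the two children minus its value on the parent edge is at least $s_v$.
These differences telescope, so $\sum_vs_v\leq P(D)$.

Now keep only the edges whose multiplicity $w$ satisfies $L(w)>\lambda'$.
The boundary cost at the leaves is at most $P(D)$, and no atom arises at vertices of degree two.
At $v$ an atom of size $a$ arises if $L(b)\leq\lambda'<L(a)$, an atom of size $c$ if $L(c)\leq\lambda'<L(b)$, and none otherwise.
Choose $\lambda'$ uniformly in $[\frac12\lambda,\frac34\lambda]$.
The probability that $\lambda'\in[u,u')$ is at most $3(1-u/u')$ whenever $0<u\leq u'$.
Hence the expected boundary cost at $v$ is at most
\[
3\tau(a)\Big(1-\frac{L(b)}{L(a)}\Big)+3\tau(c)\Big(1-\frac{L(c)}{L(b)}\Big)\leq3a\big(L(a)-L(b)\big)+3c\big(L(b)-L(c)\big)=3s_v\,.
\]
The expected total is therefore at most $4P(D)$.
\end{proof}

In the next two lemmas all pieces lie in a Euclidean ball of radius $R$, and $0<h\leq R$.
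We partition this ball into at most $C(R/h)^n$ cells of diameter at most $h$.
The \emph{type} of a path is the ordered pair of cells containing its end points.
There are at most $C(R/h)^{2n}$ types.

\begin{lemma}[Merging]\label{lem:merge}
Suppose that $L(\theta_N)\geq\lambda/2$ on the piece $F$ and that $\tau(w)\leq\kappa+\lambda w/4$ for all $w\geq0$. Then
\[
M(F)\leq ChP(F)+CR(R/h)^{2n}\kappa+2e_N\,.
\]
\end{lemma}
\begin{proof}
Decompose $F$ by Lemma~\ref{lem:paths}.
For each type that occurs, take the shortest $\sigma_i$ of this type, and replace it by the segment between its end points if that is shorter.
Call the result the trunk of the type.
Remove $T_N\restr F$, and send each mass $b_i$ along the trunk of its type, using two segments to connect the trunk to the end points of $\sigma_i$.
The segments cost at most $2\Gamma hP(F)$.
The trunks have length at most $2\Gamma R$ and cost at most
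\[
CR(R/h)^{2n}\kappa+\frac\lambda4\sum_ib_i\ell(\sigma_i)=CR(R/h)^{2n}\kappa+\frac\lambda4\int_F\theta_N\,\de\ell\leq CR(R/h)^{2n}\kappa+\frac12M(F)\,.
\]
The claim follows from \eqref{eq:almost}.
\end{proof}

\begin{lemma}[Riding on heavier pieces]\label{lem:ride}
Let $F_1,\ldots,F_J$ be disjoint pieces in which all paths have length at most $2R$, and suppose that
$\sup_{F_i}L(\theta_N)\leq\beta\inf_{F_j}L(\theta_N)$ for $i<j$.
If $J$ exceeds the number of types, then for some $j$
\[
M(F_j)\leq(2\Gamma h+2R\beta)P(F_j)+e_N\,.
\]
\end{lemma}
\begin{proof}
Decompose all pieces by Lemma~\ref{lem:paths}.
For some $j$, every type occurring in $F_j$ also occurs in an earlier piece.
Remove $T_N\restr F_j=\sum_ib_i[\sigma_i]$, and send each $b_i$ along a path of the same type in an earlier piece, again with two connecting segments.
The segments cost at most $2\Gamma hP(F_j)$.
Since $b_i\leq\theta_N$ on $\sigma_i$, we have $\inf_{F_j}L(\theta_N)\leq L(b_i)$.
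By \eqref{eq:tangent}, the additional load on the earlier pieces thus costs at most $\sum_i2R\beta L(b_i)b_i\leq2R\beta P(F_j)$.
Now use \eqref{eq:almost}.
\end{proof}

\subsection{Marginal cost along walks}
We return to the full flux $T$.
A \emph{walk} is a finite concatenation of paths.
For $\lambda>0$ we define along a walk
\[
g_\lambda=\begin{cases}
\tau'(\theta)/\lambda&\text{where $L(\theta)\leq\lambda$ and the walk follows the flow,}\\
-\tau'(\theta)/\lambda&\text{where $L(\theta)\leq\lambda$ and the walk runs against the flow,}\\
-1&\text{where $L(\theta)>\lambda$.}
\end{cases}
\]
Note that $|g_\lambda|\leq\min\{1,L(\theta)/\lambda\}$.

\begin{lemma}[Walk inequalities]\label{lem:walk}
Every walk $\omega$ from $p$ to $q$ satisfies
\begin{equation}\label{eq:walk1}
\int_\omega g_\lambda\,\de\ell\leq\Gamma|p-q|\,.
\end{equation}
If $\sigma$ is a path from $p'$ to $q'$, disjoint from $\omega$, on which $L(\theta)\leq\lambda'$, then also
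\begin{equation}\label{eq:walk2}
\int_\omega g_\lambda\,\de\ell\leq\Gamma\big(|p-p'|+|q-q'|\big)+\frac{\lambda'}\lambda\ell(\sigma)\,.
\end{equation}
\end{lemma}
\begin{proof}
Traversing an arc in both directions contributes a non-positive amount, so we may assume $\omega=[p,q]$.
If $L>\lambda$ everywhere, there is nothing to prove.
Otherwise let $t>0$ be minimal with $L(t)\leq\lambda$.
Then $\tau(t)=\lambda t$, and $L(\theta)\leq\lambda$ implies $\theta\geq t$.
Using \eqref{eq:tangent} where $L(\theta)\leq\lambda$ and subadditivity elsewhere, we get
\[
M(T-t[\omega])\leq M(T)-\tau(t)\int_\omega g_\lambda\,\de\ell\,.
\]
To restore the divergence, send the mass $t$ along the segment from $p$ to $q$, which costs at most $\tau(t)\Gamma|p-q|$.
Alternatively send it through $\sigma$ and two segments, which costs at most $\lambda't\,\ell(\sigma)+\tau(t)\Gamma(|p-p'|+|q-q'|)$.
Both inequalities follow from the minimality of $T$.
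\end{proof}

\section{Interior regularity}\label{sec:regularity}

\subsection{Steps, highways, and traps}
The \emph{toll} of a point $x\in G$ is
\[
\nu(x)=\max\big\{\tfrac12L(\theta(x)),\,4\tau'(\theta(x))\big\}\,.
\]
It is a non-increasing function of $\theta(x)$. By \eqref{eq:tangent},
\begin{equation}\label{eq:toll}
\tfrac12L(\theta(x))\leq\nu(x)\leq4L(\theta(x))\,,\qquad\tau(w)\leq\tau(\theta(x))+\tfrac14\nu(x)w\quad\text{for all }w\geq0\,.
\end{equation}
In particular, all tolls are bounded below by $\frac12L(\sum_ka_k)>0$.

Let $A$ be a large number, to be fixed in terms of $n$ and $\Gamma$ only, and put $\eps=A^{-3}$.

\begin{definition}[Probes]
Let $x$ be ordinary and $\delta>0$.
Consider a path that starts at $x$ into the forward side.
Its \emph{defect set} consists of the points where it runs against the flow or where $L(\theta)>\nu(x)$.
\begin{enumerate}
\item The path is a \emph{forward $\delta$-probe} if it has length at most $\delta$ and its defect set has length at most $\eps\delta$.
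\item A \emph{forward $\delta$-step} is such a probe which ends at an ordinary point $y$ with $\nu(y)\leq\nu(x)/2$.
\item A \emph{forward $\delta$-highway} is such a probe which has length $\delta$ and contains no ordinary point $y$ with $\nu(y)\leq\nu(x)/2$.
\item The point $x$ is a \emph{forward $\delta$-trap} if no forward $\delta$-probe from $x$ has length $\delta$.
\end{enumerate}
The backward notions are obtained by reversing the flow.
\end{definition}

Initial parts of probes are probes.
Hence, if there is no forward $\delta$-step from $x$, then $x$ is a forward $\delta$-trap or a forward $\delta$-highway starts at $x$, and likewise in the backward direction.
Almost everywhere on a highway from $x$, outside its defect set, we have $\nu>\nu(x)/2$ and therefore
\begin{equation}\label{eq:highway}
L(\theta)\leq\nu(x)\qquad\text{and}\qquad\tau'(\theta)>\nu(x)/8\,.
\end{equation}

\subsection{There are few traps}

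\begin{proposition}[Packing bound for traps]\label{prop:traps}
Let $x_1,\ldots,x_J$ be $\delta$-interior $\delta$-traps, forward or backward, in a Euclidean ball of radius $R_0\delta$ with $R_0\geq1$.
Suppose that $\delta$-probes from different $x_j$ never meet.
Then $J\leq(2R_0/\eps)^C$, where $C$ does not depend on $A$.
\end{proposition}
\begin{proof}
Dilate so that $\eps\delta=1$.
All probes from the $x_j$ then lie in a ball of radius $R=2R_0/\eps\geq2$.
We write $K_1,K_2,\ldots$ for numbers between $1$ and $R^C$.
Order the points by decreasing $\theta(x_j)$ and put
\[
\kappa_j=\tau(\theta(x_j))\,,\qquad\lambda_j=\nu(x_j)\,.
\]
The $\kappa_j$ are non-increasing and the $\lambda_j$ are non-decreasing.
By \eqref{eq:toll}, the pair $(\kappa_j,\lambda_j)$ satisfies the assumption on $\tau$ in Lemma~\ref{lem:merge}.
Fix $N$ so large that $e_N\leq\kappa_J/100$ and $\theta_N(x_j)\geq\theta(x_j)/2$ for all $j$.

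\emph{Step 1. For each $j$ there is a piece $D_j$, covered by $\delta$-probes from $x_j$, with}
\begin{equation}\label{eq:Dj}
M\big(D_j\cap\{L(\theta_N)>\lambda_j\}\big)\geq\kappa_j/8\,,\qquad P(D_j)\leq K_1\kappa_j\,.
\end{equation}
We drop the index $j$ and assume by symmetry that $x$ is a forward trap.
Call an edge of $G_N$ \emph{thin} if $L(\theta_N)>\lambda$ on it.
For $0<r\leq1$ let $D^r$ be the union of all paths in $G_N$ that start at $x$ into the forward side, follow the flow on all edges that are not thin, and spend length at most $r$ on thin edges.
Since $\theta\geq\theta_N$, the defect set of such a path has length at most $\eps\delta$.
As $x$ is a trap, these paths are shorter than $\delta$.
So they are probes and contain no terminal.

For all but finitely many $r$, the divergence of $T_N\restr D^r$ has three contributions:
\begin{itemize}
\item the inflow $\theta_N(x)$ at $x$;
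\item the \emph{front points}, interior to thin edges, at which the allowance $r$ is used up;
\item the inflows from \emph{blocked edges}, which are not thin and could only be entered against the flow.
\end{itemize}
Let $S(r)$ be the sum of $\tau(\theta_N)$ over the front points.
All outflow from $D^r$ passes through front points.
By subadditivity, $S(r)\geq\tau(\theta_N(x))\geq\kappa/2$.
Moreover $\tau(\theta_N)\leq\lambda\theta_N$ on blocked edges and $\lambda\theta_N<\tau(\theta_N)$ at front points, so the sum of $\tau(\theta_N)$ over the blocked edges is at most $S(r)$.
Hence
\[
P(D^r)\leq3S(r)\,,\qquad y(r):=M\big(D^r\cap\{L(\theta_N)>\lambda\}\big)=\int_0^rS(r')\,\de r'\,.
\]
Apply Lemma~\ref{lem:merge} to the piece $D^r(\lambda)$ from Lemma~\ref{lem:cut}, with $h=R(\kappa/2S(r))^{1/(2n+1)}\leq R$.
This gives $y(r)\leq CR\kappa\,(S(r)/\kappa)^{2n/(2n+1)}$.
Thus $u=y/\kappa$, which is positive and finite on $(0,1]$, satisfies
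\[
u'\geq\Big(\frac u{CR}\Big)^{1+\frac1{2n}}\qquad\text{almost everywhere.}
\]
Integrating the derivative of $u^{-1/(2n)}$ over $(\frac12,1)$ yields $u(\frac12)\leq CR^{2n+1}$.
There is a non-exceptional $r\in(\frac14,\frac12)$ with $S(r)\leq4y(\frac12)$, and $y(r)\geq r\kappa/2\geq\kappa/8$.
The piece $D^r$ therefore satisfies \eqref{eq:Dj}.

\emph{Step 2. The $\kappa_j$ decrease and the $\lambda_j$ increase geometrically.}
The pieces $D_j$ are disjoint.
Lemma~\ref{lem:merge} with $h=1/(CK_1)$ shows that
\begin{equation}\label{eq:merge2}
M(F)\leq\frac{P(F)}{200K_1}+K_2\kappa_j\qquad\text{if }F\subset\textstyle\bigcup_iD_i\text{ is a piece on which }L(\theta_N)\geq\lambda_j/2\,.
\end{equation}
Take $F=\bigcup_{i\geq j}D_i(\lambda_i)$ and put $\Sigma_j=\sum_{i\geq j}\kappa_i$.
By \eqref{eq:Dj} and Lemma~\ref{lem:cut} we get $\Sigma_j/8\leq\Sigma_j/50+K_2\kappa_j$.
Hence $\Sigma_j\leq10K_2\kappa_j$ and $\Sigma_{j+1}\leq(1-\frac1{10K_2})\Sigma_j$.
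Consequently there is a positive integer $m\leq K_3$ with
\[
\kappa_{j+m}\leq\frac{\kappa_j}{200K_2}\qquad\text{whenever }j+m\leq J\,.
\]
For such $j$ we use \eqref{eq:merge2} with the index $j+m$ and obtain $M(D_j(\lambda_{j+m}))\leq\kappa_j/40$.
Comparing with \eqref{eq:Dj}, we find points in $D_j$ with $\lambda_j<L(\theta_N)\leq\frac34\lambda_{j+m}$, so that
\begin{equation}\label{eq:growth}
\lambda_j\leq\tfrac34\lambda_{j+m}\,.
\end{equation}
The pieces $D_j(\lambda_j)$ and $D_j(\lambda_{j+m})$ are superlevel sets of the same function, and the first has the larger cost.
Thus it contains the second, and $F_j=D_j(\lambda_j)\setminus D_j(\lambda_{j+m})$ satisfies
\[
M(F_j)\geq\kappa_j/10\,,\qquad P(F_j)\leq8K_1\kappa_j\,,\qquad\tfrac12\lambda_j\leq L(\theta_N)\leq\tfrac34\lambda_{j+m}\quad\text{on }F_j\,.
\]

\emph{Step 3. Conclusion.}
Choose a positive integer $s\leq K_4$ and $h=1/K_5$ such that $\beta=2(\frac34)^s$ satisfies $8K_1(2\Gamma h+2R\beta)\leq\frac1{20}$.
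Consider the pieces $F_j$ with $j\leq J-m$ and $j\in\{1,1+ms,1+2ms,\ldots\}$.
Their paths have length at most $2\delta\leq2R$.
By \eqref{eq:growth}, they satisfy the assumption of Lemma~\ref{lem:ride} on $L(\theta_N)$.
The conclusion of that lemma would give $\kappa_j/10\leq\kappa_j/20+e_N$, which is false.
So there are at most $C(R/h)^{2n}$ of these pieces, and $J\leq R^C$.
\end{proof}

\subsection{Descent}
For $\lambda>0$ we introduce the tree metric
\[
d_\lambda(x,y)=\int_{[x,y]}\big(1+\eps^{-1}\mathbf 1_{\{L(\theta)>\lambda\}}\big)\,\de\ell\,.
\]
It satisfies $d\leq d_\lambda\leq d_{\lambda'}$ for $\lambda'\leq\lambda$.
A $\delta$-probe from a point with toll at most $\lambda$ has $d_\lambda$-length at most $2\delta$.

\begin{definition}[Steep points]
For an ordinary point $v$ let
\[
\mathcal R(v,\delta)=\{x\text{ ordinary}\,:\,\nu(x)\leq\nu(v),\ d_{\nu(v)}(v,x)\leq A\delta\}\,.
\]
We call $v$ \emph{$\delta$-steep} if from every $x\in\mathcal R(v,\delta)$ there is both a forward and a backward $\delta$-step.
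\end{definition}

\begin{lemma}[Exponential branching]\label{lem:branch}
Let $A\geq200$, let $v$ be $1$-steep, and put $\rho=d_{\nu(v)}$.
Then there are $2^{\lfloor A/100\rfloor}$ ordinary points $u$ with $\nu(u)\leq\nu(v)/4$ and $\rho(v,u)\leq A/2$ whose mutual $\rho$-distances exceed $A/2$.
\end{lemma}
\begin{proof}
Declare one side of $v$ to be its outer side.
For an ordinary point $u$ on that side, the outer side of $u$ is the one not containing $v$, and the other one is the inner side.
We denote outer sides by $H(u)$.

Let $u\in\mathcal R(v,1)$ be $v$ or a point of $H(v)$, and let $r>0$ satisfy $\rho(v,u)+r+2\leq A$.
We claim that there is an ordinary point $u'\in H(u)$ with
\begin{equation}\label{eq:record}
r<\rho(u,u')\leq r+2\,,\qquad\nu(u')\leq\nu(u)/2\,,\qquad\nu(u')<2\nu(y)\ \text{ for all ordinary }y\in[u,u']\,.
\end{equation}
Indeed, put $u_0=u$.
As long as $\rho(u,u_i)\leq r$, there is a $1$-step from $u_i$ into $H(u_i)$.
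On it choose an ordinary point $u_{i+1}$ whose toll is at most $\nu(u_i)/2$ and less than twice the infimum of the tolls of the ordinary points of the step.
By induction every $u_i$ has the last property in \eqref{eq:record}.
The distance from $u$ grows by at most $2$ each time, and the process stops because tolls are bounded below.
This proves the claim.

Use the claim with $r=2$, and then take a $1$-step from $u'$ into its inner side, ending at $u''$.
Since $\nu(u'')\leq\nu(u')/2$, the point $u''$ does not lie on $[u,u']$.
The step has $\rho$-length at most $2$, so it leaves $[u,u']$ before reaching $u$.
Thus $H(u')$ and $H(u'')$ are disjoint subsets of $H(u)$.
Both new points have toll at most $\nu(u)/2$ and $\rho$-distance at most $6$ from $u$.

Starting from $v$, repeat this for $\lfloor A/100\rfloor\geq2$ generations.
We obtain $2^{\lfloor A/100\rfloor}$ points with disjoint outer sides, with toll at most $\nu(v)/4$, and with $\rho$-distance at most $6A/100$ from $v$.
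Finally apply the claim with $r=A/4$ to each of them.
\end{proof}

\begin{proposition}[No steep points]\label{prop:descent}
If $A$ is large enough, depending only on $n$ and $\Gamma$, then for no $\delta>0$ is there a $2A\delta$-interior $\delta$-steep point.
\end{proposition}
\begin{proof}
Let $v$ be such a point.
We will find a $(\delta/A)$-steep point $v'$ with $d(v,v')\leq A\delta$ and $\nu(v')\leq\nu(v)/4$.
This point is $A\delta$-interior and hence $2A(\delta/A)$-interior, so the argument can be repeated indefinitely.
That is impossible, since tolls are bounded below.

Dilate so that $\delta=1$, and put $\delta'=1/A$ and $\rho=d_{\nu(v)}$.

\emph{Step 1. A region without traps.}
Suppose that each of the points from Lemma~\ref{lem:branch} has within $\rho$-distance $A/5$ a $\delta'$-trap with toll at most $\nu(v)$.
The $\delta'$-probes from these traps have $\rho$-length at most $2\delta'$, so probes from different traps do not meet.
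The traps are $\delta'$-interior and lie in a Euclidean ball of radius $A=A^2\delta'$.
Proposition~\ref{prop:traps} gives $2^{\lfloor A/100\rfloor}\leq(2A^5)^C$, which is false for large $A$.

Hence there is an ordinary point $u_0$ with $\nu(u_0)\leq\nu(v)/4$ and $\rho(v,u_0)\leq A/2$ such that no $\delta'$-trap with toll at most $\nu(v)$ lies within $\rho$-distance $A/5$ of $u_0$.
Let $\mathcal U$ be the set of ordinary points $u$ with $\nu(u)\leq\nu(u_0)$ and $\rho(u_0,u)\leq A/10$.
It suffices to show that $\mathcal U$ contains a $\delta'$-steep point.
Assume that it does not.

\emph{Step 2. A binary family.}
Put $k=\lceil3\log_2A\rceil$, so that $2^{-k}\leq\eps$, and $q=\lfloor\sqrt A\rfloor$.
We take $A$ so large that $q(2k+2)\leq A/10$.
To every $u\in\mathcal U$ we assign two children as follows.

Since $u$ is not $\delta'$-steep, some $x\in\mathcal R(u,\delta')$ has no $\delta'$-step in one direction.
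By symmetry we may assume that this is the forward direction.
We have $\rho(u,x)\leq d_{\nu(u)}(u,x)\leq1$.
So $x$ is not a $\delta'$-trap, and a forward $\delta'$-highway starts at $x$.
Put $\lambda=\nu(x)\leq\nu(u)$.
Within length $2\eps\delta'$ of the end of the highway, choose an ordinary point $y$ outside the defect set.
Then $\nu(y)\leq4\lambda\leq\nu(v)$ by \eqref{eq:toll}.

Now take $k$ consecutive forward $1$-steps from $y$, ending at $u^+$, and $k$ consecutive backward $1$-steps from $x$, ending at $u^-$.
These steps exist because $v$ is $1$-steep and all their starting points lie in $\mathcal R(v,1)$.
The children $u^\pm$ satisfy
\begin{equation}\label{eq:children}
\nu(u^\pm)\leq4\eps\lambda\leq\nu(u)\,,\qquad\rho(u,u^\pm)\leq2k+2\,.
\end{equation}
Moreover, the construction provides walks from $u$ to $u^\pm$ with the following property:
\begin{equation}\label{eq:cheap}
\text{their length is at most }k+2\text{, and }L(\theta)\leq4\nu(u)\text{ on them except along a length of at most }(k+2)\eps\,.
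\end{equation}
By \eqref{eq:children} we can run this construction for $q$ generations, starting from $u_0$, without leaving $\mathcal U$.

\emph{Step 3. Separation.}
Let $u$ be a member of the family, with $x,y,\lambda,u^\pm$ as above, and let $w^\pm$ be members of the last generation that descend from or equal $u^\pm$.
Consider the walk
\[
w^-\longrightarrow u^-\longrightarrow x\longrightarrow y\longrightarrow u^+\longrightarrow w^+
\]
provided by the construction, and integrate $g_{4\lambda}\geq-1$ along it.
\begin{itemize}
\item On $[x,y]$ we have $g_{4\lambda}\geq\frac1{32}$ outside the defect set, by \eqref{eq:highway}.
This part contributes at least $\delta'(\frac{1-3\eps}{32}-\eps)\geq\frac1{40A}$.
\item The backward steps are traversed in reverse.
So on all $2k$ steps between $u^-$ and $u^+$, outside their defect sets, the walk follows the flow and $L(\theta)\leq4\lambda$.
There $g_{4\lambda}\geq0$, and these steps contribute at least $-2k\eps$.
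\item The two outer parts have total length at most $2q(k+2)$.
By \eqref{eq:children} and \eqref{eq:cheap}, on them $L(\theta)\leq16\eps\lambda$ and thus $g_{4\lambda}\geq-4\eps$, except along a length of at most $2q(k+2)\eps$.
They contribute at least $-10q(k+2)\eps$.
\end{itemize}
The negative contributions have total size at most $12q(k+2)\eps\leq2A^{-2}$.
For large $A$, inequality \eqref{eq:walk1} therefore gives
\[
|w^+-w^-|\geq\frac1{50\Gamma A}\,.
\]
This applies to any two of the $2^q$ members of the last generation, with $u$ their last common ancestor.
They all lie in the Euclidean ball of radius $A$ about $v$.
Hence $2^{\lfloor\sqrt A\rfloor}\leq CA^{2n}$, which is false for large $A$.
\end{proof}

\subsection{Local finiteness}
We now fix $A$ as in Proposition~\ref{prop:descent}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $G\cap\overline B_1\subset G_N$ for some $N$.
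Assume the contrary.

\emph{Step 1. Infinitely many light branches.}
Let $N$ be so large that $0\in G_N$ if $0\in G$.
The union $\widehat G_N$ of all paths with both ends in $G_N$ lies in some $G_{N'}$, since $G_N$ has finitely many components.
So there is a point $y\in(G\cap\overline B_1)\setminus\widehat G_N$.
It is not a terminal, and it divides some $\gamma_k$ into two subarcs.
For at least one of them, every path from this subarc to $G_N$ passes through $y$, since otherwise $y\in\widehat G_N$.
This subarc avoids $0$ and therefore ends on $\partial B_4$.
An ordinary point $v$ on it with $1<d(y,v)<2$ is $1$-interior and satisfies $d(v,G_N)>1$.

We repeat this with $N_1<N_2<\ldots$, choosing $N_j$ so that $G_{N_j}$ contains all earlier points.
This gives $1$-interior ordinary points $v_j$ with mutual $d$-distances above $1$.
Within $d$-distance $1$ of $v_j$ we have $\theta\leq\sum_{k>N_j}a_k$, which tends to $0$.

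\emph{Step 2. Infinitely many highways.}
Let $\delta=1/(4A)$.
By Proposition~\ref{prop:descent}, no $v_j$ is $\delta$-steep.
So there are points $x_j$ with $d(v_j,x_j)\leq\frac14$ which have no $\delta$-step in one direction.
They are $\delta$-interior, and $\delta$-probes from different $x_j$ do not meet.
By Proposition~\ref{prop:traps}, only finitely many of them are $\delta$-traps.
Hence a $\delta$-highway starts at all but finitely many $x_j$.
Their tolls $\lambda_j=\nu(x_j)$ tend to infinity, because $\theta(x_j)\to0$ and $L(0+)=\infty$.

Reversing the backward highways, we obtain disjoint paths $\omega_j$ of length $\delta$, from $p_j$ to $q_j$ say.
By \eqref{eq:highway},
\[
\int_{\omega_j}g_{\lambda_j}\,\de\ell\geq\delta\Big(\frac{1-\eps}8-\eps\Big)\geq\frac\delta{10}\,.
\]
Passing to a subsequence, we may assume $\Gamma(|p_i-p_j|+|q_i-q_j|)\leq\delta/20$ for all $i,j$.
Fix $i$.
The path $\omega_i$ lies in some $G_N$, so $L(\theta)\leq\lambda'$ on it for some $\lambda'<\infty$.
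Now \eqref{eq:walk2} gives $\frac\delta{10}\leq\frac\delta{20}+\delta\lambda'/\lambda_j$ for all $j\neq i$, which fails for large $j$.

\emph{Step 3. The local picture.}
Thus $G\cap\overline B_1\subset G_N$ for some $N$.
Near $0$ the finite forest $G_N$ consists of finitely many arcs $\sigma_i\subset B_1$, possibly none, which start in $0$, are otherwise disjoint, and contain no further vertex.
An arc $\gamma_k$ that meets the interior of $\sigma_i$ can neither end there nor leave it, so $\theta$ is constant along $\sigma_i$.
Comparing a subarc $[p,q]\subset\sigma_i$ with the segment between its ends gives $\ell([p,q])\leq\Gamma|p-q|$.
Hence $\sigma_i$ is bi-Lipschitz.
For $\varphi\equiv1$ we may take $\Gamma=1$, so that it is a segment.

By Proposition~\ref{prop:forest}, $\flux\restr B_1$ is concentrated on $G_N$, and it is divergence-free off $0$.
Every Lipschitz function with compact support in the interior of $\sigma_i$ extends to a Lipschitz function with compact support in $B_1\setminus\{0\}$ that vanishes on the rest of $G_N$.
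Testing $\dv\flux$ with mollifications of such functions shows that the signed multiplicity of $\flux$ along $\sigma_i$ has vanishing derivative.
It is therefore a constant $w_i$.
\end{proof}

\section{Necessity of the assumptions}\label{sec:examples}
In this section the cost of a flux is \eqref{eq:gilbert}.

\subsection{Concave costs with finite slope}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Normalize $\tau'(0)=1$.
Put $y_k=10^{-k}$, and let $\sigma_k$ be the segment from $(0,y_k,0,\ldots,0)$ to $(1,y_k,0,\ldots,0)$.
Since $\tau'(w)\to1$ as $w\to0$, we can choose masses $m_k>0$ whose tails $t_k=\sum_{j\geq k}m_j$ are finite and satisfy
\begin{equation}\label{eq:tails}
\tau'(t_k)\sqrt{1+0.64\,y_k^2}>\sqrt{1+0.01\,y_k^2}\,.
\end{equation}
Let $c_k$ be the minimal cost of a flux with the same divergence as $\sum_{j\geq k}m_j[\sigma_j]$.
It is finite, and it is attained by \cite[Thm.\,2.10]{BW18}.
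We claim that $c_k\geq\tau(m_k)+c_{k+1}$.
Then $c_1\geq\sum_k\tau(m_k)$, so $\sum_km_k[\sigma_k]$ is optimal, and its segments accumulate at $(\frac12,0,\ldots,0)$.

Take a minimizer for $c_k$.
Since $\tau$ is non-decreasing, we may replace it by the flux $Q=\int[\gamma]\,\de\eta$ from Theorem~\ref{thm:smirnov}, whose multiplicity is at most $t_k$.
Let $\beta$ be the $\eta$-measure of the curves that meet the hyperplane $\{x_2=y_k/2\}$.
All sources and sinks have distance at least $0.4\,y_k$ from this hyperplane, so these curves have length at least $\sqrt{1+0.64\,y_k^2}$.
By concavity, removing them saves at least $\beta\tau'(t_k)\sqrt{1+0.64\,y_k^2}$.

The remaining curves join the upper source to the upper sink, or lower sources to lower sinks.
The missing mass is thus balanced on each side of the hyperplane.
It can be carried along segments of length at most $\sqrt{1+0.01\,y_k^2}$, at a cost of at most $\beta\sqrt{1+0.01\,y_k^2}$.
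By \eqref{eq:tails} and minimality, $\beta=0$.

So $Q$ splits into two fluxes in disjoint open half-spaces.
The lower one costs at least $c_{k+1}$.
The upper one has multiplicity at most $m_k$ and total variation at least $m_k$, so it costs at least $L(m_k)m_k=\tau(m_k)$.
This proves the claim.
\end{proof}

\subsection{Non-concave costs}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Choose $q\in(0,1)$ with $q^\alpha\leq\frac12$ and $q^{1-\alpha}\leq\frac12$, and define
\[
\tau(w)=\inf\Big\{\sum_{i\geq1}n_iq^{i\alpha}\,:\,n_i\in\{0,1,2,\ldots\},\ \sum_{i\geq1}n_iq^i\geq w\Big\}\,.
\]
This function is non-decreasing and subadditive, and $w^\alpha\leq\tau(w)\leq C_\alpha w^\alpha$ on $[0,1]$.
Hence it is a continuous transportation cost with $\tau'(0)=\infty$.

We claim that $W=\sum_iq^i$ satisfies $\tau(W)=\sum_iq^{i\alpha}$.
Let $(n_j)$ be admissible for $W$ and not identically $1$, and let $i$ be the first index with $n_i\neq1$.
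If $n_i\geq2$, the terms with $j\geq i$ cost at least $2q^{i\alpha}$.
If $n_i=0$, then $\sum_{j>i}n_jq^j\geq q^i$, and these terms cost at least $q^{(i+1)(\alpha-1)}q^i\geq2q^{i\alpha}$.
Since $2q^{i\alpha}\geq\sum_{j\geq i}q^{j\alpha}$, the claim follows.

Let $(y_i)$ be a dense sequence of distinct points in $[0,1]^{n-1}$, let $\sigma_i$ be the segment from $(0,y_i)$ to $(1,y_i)$, and put $\flux=\sum_iq^i[\sigma_i]$.
Its support is $[0,1]^n$, and its cost is at most $\sum_iq^{i\alpha}=\tau(W)$.
Any competitor of finite cost is rectifiable and carries the net mass $W$ through almost every hyperplane $\{x_1=t\}$ with $0<t<1$.
By subadditivity and continuity, the sum of $\tau(\theta)$ over such a slice is at least $\tau(W)$.
The coarea formula shows that the competitor costs at least $\tau(W)$, so $\flux$ is optimal.
\end{proof}

\section{Final remarks and open problems}
For concave costs we have shown that the condition $\tau'(0)=\infty$, which merely rules out diffuse fluxes of finite cost, already forces optimal networks to be locally finite graphs away from the marginals.
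The constants in Propositions~\ref{prop:traps} and~\ref{prop:descent} do not depend on $\tau$.
The last compactness argument, however, gives no bound on the number of arcs.

In the plane, the divergence-free fluxes in a disc are the rotated gradients of functions of bounded variation.
Theorem~\ref{thm:main} thus also applies to scalar pure jump functions $u$ that locally minimize $\int_{J_u}\tau(|u^+-u^-|)\,\de\hdone$, for instance with a cost that behaves near $0$ like the Read--Shockley law $w\log\frac1w$.
Near every interior point, such a function is constant on each of finitely many sectors.

Three questions remain open.
For concave costs of finite slope, such as the urban planning cost, one would like to describe the interior structure of the part of the flux on which $L(\theta)<\tau'(0)$.
Among the non-concave costs we do not know which ones have only locally finite minimizers; loops occur there \cite{BW18}, so Proposition~\ref{prop:forest} is not available.
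Finally, Theorem~\ref{thm:main} says nothing at accumulation points of the marginals.
For powers, Morel and Santambrogio \cite{MS10} showed that the branches irrigating Lebesgue measure have bounded total curvature and that this can fail for other measures.
It would be interesting to know for which concave costs their result persists.

\end{document}
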